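\documentclass{article}
\usepackage{bm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\grad}{\bm{\nabla}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Relativistic MOND from a Khronon field\\ of bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a relativistic theory of modified Newtonian dynamics (MOND) with a preferred time foliation, in which the mass density of the Khronon field is bounded. We first show that the Khronon theories of Blanchet and Marsat and of Blanchet and Skordis have, in the slow-motion limit, instabilities of arbitrarily large growth rate at the transition to Newtonian gravity. The new theory removes them. Its non-relativistic limit gives the modified Poisson equation for moving and non-stationary sources, with controlled errors. In this limit the MOND field is nonlinearly stable, without any symmetry assumption, in periodic regions of galactic size. The cosmological background and its linear perturbations are those of the $\Lambda$-CDM model, up to explicit corrections which are small on large scales. In the Solar System the anomalous acceleration obeys a bound which is independent of the external field and lies below the sensitivity of Cassini.
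\end{abstract}

\section{Motivation}

The modified Newtonian dynamics (MOND) \cite{Milg83} describes the dynamics of galaxies in terms of their baryons alone (see \cite{WP26} for a recent review). In the formulation of Bekenstein and Milgrom \cite{BekM84}, the potential generated by a density $\rho$ obeys
\begin{equation}\label{MOND}
\grad\cdot\left[\mu\left(\frac{|\grad\phi|}{a_0}\right)\grad\phi\right]=4\pi G\rho\;,
\end{equation}
with $a_0\simeq1.2\times10^{-10}\,\mathrm{m\,s^{-2}}$, $\mu(x)\simeq x$ at small $x$ and $\mu\to1$ at large $x$. The apparent dark matter density $\Delta\phi/4\pi G-\rho$ is called the phantom density.

Blanchet and Marsat \cite{BM11,BM12} derived \eqref{MOND} by adding to general relativity (GR) a function of the acceleration of a preferred foliation, whose leaves are labelled by the Khronon field (see also \cite{Sand11}). Blanchet and Skordis \cite{BS24} added a kinetic term which acts as dark matter in linear cosmology, as in the aether-scalar-tensor theory \cite{SZ21}. Three problems remain.

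First, MOND is obtained only for stationary systems \cite{BS24,WP26}. Flanagan \cite{Flan23} showed that otherwise the Khronon gives corrections of order unity. Terms quadratic in the extrinsic curvature remove this restriction \cite{BB15}, but in a theory without cosmological dark matter. Second, stability is known only at low acceleration and in spherical, cylindrical or planar symmetry, the other cases being left open in \cite{Flan23}. Third, the Solar System estimate of \cite{BM12} omits the field of the Galaxy. This field induces a quadrupole \cite{Milg09,BN11} which, for the functions $\mu$ commonly fitted to rotation curves, is excluded by Cassini \cite{Hees14,DHF24,Park26}.

In Sec.~\ref{sec:old} we show that the theories of \cite{BM12,BS24} are in fact unstable. We then give a single action, Eq.~\eqref{action}, which addresses the three problems and keeps the cosmological dark matter. The main results are the nonlinear stability estimate \eqref{stability}, the recovery of \eqref{MOND} for non-stationary sources through \eqref{accuracy} and \eqref{tracking}, the cosmological equations \eqref{cosmo}, and the Solar System bound \eqref{solar}. We know of no earlier relativistic MOND theory for which these four properties have been established together.

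\section{Instability of the earlier Khronon theories}\label{sec:old}

The Khronon $\tau$ defines the quantities\footnote{The signature is $(-+++)$. We set $G=c=1$ except in non-relativistic expansions, where $\mathcal{O}(n)$ denotes a term of order $c^{-n}$.}
\begin{equation}
Q=\frac1N=\sqrt{-g^{\mu\nu}\partial_\mu\tau\partial_\nu\tau}\;,\quad n_\mu=-N\partial_\mu\tau\;,\quad K=\nabla_\mu n^\mu\;,\quad a_\mu=D_\mu\ln N\;,
\end{equation}
where $D_\mu$ is the derivative projected with $\gamma_{\mu\nu}=g_{\mu\nu}+n_\mu n_\nu$. The Lagrangian of \cite{BM12} is $R-2f(a)$, with $f=\Lambda_0-a^2+\cdots$ at small $a$ and $f\to\Lambda_\infty$ at large $a$. We take $f$ smooth for $a>0$ and, following the dielectric analogy of \cite{B07}, introduce the polarization
\begin{equation}
P(a)=-\tfrac12f'(a)=(1-\mu)\,a\;,\qquad \bm P(\bm a)=P(a)\,\bm a/a\;.
\end{equation}
The matrix $A=\partial\bm P/\partial\bm a$ has the eigenvalue $P'$ along $\bm a$ and $P/a$ across it. For a unit vector $\bm e$ we write $A_e=\bm e\cdot A\bm e$.

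With $\tau=t+\sigma/c^2$, the slow-motion equations derived in \cite{Flan23,BS24} are
\begin{equation}\label{old}
\Delta\phi=4\pi G\rho+u\;,\qquad u=\grad\cdot\bm P(\grad\Xi)-m^2\Xi\;,\qquad \dot u=\grad\cdot(u\grad\sigma)\;,
\end{equation}
where
\begin{equation}\label{Xi}
\Xi=\phi-\dot\sigma+\tfrac12|\grad\sigma|^2\;.
\end{equation}
Here $u/4\pi G$ is the mass density of the Khronon, and $m$ is the mass parameter of \cite{BS24}, which vanishes in \cite{BM12}.

Take a stationary solution with $\sigma=0$ and a perturbation proportional to $e^{\Gamma t}$. Then $\Gamma\sigma=\delta\phi-\delta\Xi$, and outside matter
\begin{equation}\label{pencil}
\Delta\delta\phi-\grad\cdot(A\grad\delta\Xi)+m^2\delta\Xi=0\;,\qquad
\Gamma^2\Delta\delta\phi-\grad\cdot\bigl[u\grad(\delta\phi-\delta\Xi)\bigr]=0\;.
\end{equation}
By Weyl's criterion, $\Gamma$ is in the spectrum if the left-hand sides tend to zero in $L^2$ along a sequence of perturbations whose $H^2$ norm does not tend to zero.

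Let $\bm x_0$ be a point outside matter near which the background is smooth and $\grad\phi\neq0$. Choose a nonzero smooth function $\Theta$ of compact support and set
\begin{equation}
\delta\Xi_j=j^{-5/4}\,\Theta\bigl(\sqrt j\,(\bm x-\bm x_0)\bigr)\,e^{ij\,\bm e\cdot\bm x}\;,\qquad \delta\phi_j=A_e(\bm x_0)\,\delta\Xi_j\;.
\end{equation}
The $L^2$ norm of $j^2\delta\Xi_j$ is independent of $j$. Up to errors of order $j^{-1/2}$ in $L^2$, we may replace $\partial_k\partial_l$ by $-j^2e_ke_l$ in \eqref{pencil}, drop lower derivatives, and evaluate the coefficients at $\bm x_0$. The first equation is then satisfied, and so is the second if
\begin{equation}\label{growth}
\Gamma^2=u\left(1-\frac1{A_e}\right)\quad\text{at }\bm x_0\;.
\end{equation}
Thus \emph{every $\Gamma>0$ given by \eqref{growth} is in the spectrum}. For large $j$ the perturbation does not meet the matter, so this holds for any matter model.

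A first consequence concerns the deep MOND regime, where $0<A_e<1$. \emph{A solution is unstable if its phantom density is negative at such a point $\bm x_0$.} Negative phantom densities are known to occur in non-spherical systems \cite{Milg86}.

A second consequence concerns the transition regime. Since $\int_0^\infty P\,\dd a=(\Lambda_0-\Lambda_\infty)/2$ is finite and $P\simeq a$ at small $a$, there is an interval of accelerations on which $P>0>P'$. Otherwise $P$ would stay positive and nondecreasing. On this interval $A_e$ takes all small values of both signs as $\bm e$ varies. If $u\ne0$, the spectrum therefore contains a half-line $\Gamma\geq\Gamma_0$. Outside a spherical body, Eqs.~\eqref{old} give
\begin{equation}
(1-P')\,u=\frac2r\,(P-aP')-m^2\phi\;,
\end{equation}
so that $u>0$ there whenever $m^2|\phi|r<2P$, and in particular for $m=0$. Hence, \emph{for every admissible $f$, the growth rates are unbounded around any spherical body whose exterior field crosses this interval}, as long as the mass term is subdominant. The linearized slow-motion problem is then ill posed, since a well-posed evolution has its spectrum in a half-plane $\mathrm{Re}\,\Gamma\le\text{const}$. An instability in this regime was suspected in \cite{Flan23}, with a rate set by the dynamical time.

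Adding a $K^2$ term only replaces $u$ in \eqref{growth} by $u+\text{const}\times k^2$ at wavenumber $k$, and the change of sign remains. One needs $P$ to be nondecreasing. But $P$ is the anomalous acceleration around a spherical mass, which would then be of order $a_0$ throughout the Solar System. The same dilemma is known for aquadratic scalar fields \cite{BEF07,BDE11}.

\section{A Khronon theory with bounded density}

\subsection{Covariant formulation}

We keep $P$ increasing, and screen the Solar System by bounding the divergence of $\bm P$. To this end we introduce an auxiliary scalar $\xi>-1$ and the vector $b_\mu=a_\mu+D_\mu\ln(1+\xi)$, of norm $b$. The Lagrangian is
\begin{align}\label{action}
\mathcal L=\frac{\sqrt{-g}}{16\pi}\Bigl[&R-2\Lambda+4(1+\xi)W(b)+4V(\xi)\nonumber\\
&+\frac{4}{\tau^2}F(Q)-\ell^2(\tau)\,D_\mu K D^\mu K\Bigr]+\mathcal L_\text{m}[g_{\mu\nu},\Psi]\;,
\end{align}
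with the three convex functions
\begin{subequations}
\begin{align}
W(b)&=a_0b-a_0^2\ln(1+b/a_0)\;,\\
V(\xi)&=u_*\Bigl(\sqrt{\xi^2+u_*^2\lambda^4}-u_*\lambda^2\Bigr)\;,\qquad u_*=a_0/r_*\;,\\
F(Q)&=\beta q\ln\bigl(1+e^{(Q-1)/q}\bigr)\;.
\end{align}
\end{subequations}
We take $\ell=\ell_0(\tau/t_0)^\nu$, where $t_0$ is the age of the Universe and $\nu\geq1$ is arbitrary. For numerical illustration we use
\begin{equation}\label{values}
r_*=100\,\text{pc}\;,\quad\lambda=1\,\text{pc}\;,\quad\ell_0=200\,\text{pc}\;,\quad\beta=10\;,\quad q=10^{-12}\;.
\end{equation}

From now on $\bm P=\partial W/\partial\bm b=\bm b/(1+b/a_0)$ and $A=\partial\bm P/\partial\bm b$. This corresponds to $\mu(x)=x/(1+x)$, a standard choice for galaxies \cite{FB05}. We shall use the bounds
\begin{equation}\label{bounds}
|\bm P|<a_0\;,\quad0<A\leq1\;,\quad|V'|<u_*\;,\quad0<V''\leq\lambda^{-2}\;,\quad0<F'<\beta\;.
\end{equation}

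The individual terms have precedents. Babichev, Deffayet and Esposito-Far\`ese \cite{BDE11} used a Galileon to obtain an anomalous force which vanishes linearly near a spherical mass, and screening below a fixed length appears in the non-relativistic theories of \cite{Milg23}. Here screening comes from the bounded slope of $V$. The use of a function of $Q$ to imitate dust follows \cite{Scher04,ACLM04,SZ21,BS24}, and the factor $\tau^{-2}$ is that of k-essence \cite{AMS00}. Our $F$ becomes linear at large $Q$, like a cuscuton \cite{ACG07}, which bounds the dust density as well. The last term makes the foliation rigid, as $K^2$ does in \cite{Afsh09,BB15}. Its two extra derivatives make it negligible on large cosmological scales.

\subsection{3+1 formulation}

In adapted coordinates $t=\tau$, set $M=(1+\xi)N$, so that $b_i=\partial_i\ln M$. Up to a divergence, the gravitational Lagrangian is
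\begin{equation}\label{ADM}
\frac{\sqrt\gamma}{16\pi}\Bigl\{N\bigl[\mathcal R+K_{ij}K^{ij}-K^2-2\Lambda-\ell^2(DK)^2\bigr]+4MW+4NV+\frac{4NF}{\tau^2}\Bigr\}\;.
\end{equation}
We vary $M$, $N$, $N^i$ and $\gamma_{ij}$ independently, using
\[
N\delta K=-K\delta N+(\partial_t-N^i\partial_i)\,\delta\ln\sqrt\gamma-D_i\delta N^i\;.
\]
The result is $G^{\mu\nu}+\Lambda g^{\mu\nu}=8\pi(T^{\mu\nu}+T_\tau^{\mu\nu})$, where $T_\tau^{\mu\nu}=\varepsilon n^\mu n^\nu+2n^{(\mu}J^{\nu)}+S^{\mu\nu}$, together with
\begin{subequations}\label{field}
\begin{align}
V'&=D_iP^i+P^ib_i-W\;,\label{xieq}\\
4\pi\varepsilon&=(1+\xi)V'-V+\frac{QF'-F}{\tau^2}-\frac12\zeta K+\frac{\ell^2}4(DK)^2\;,\\
4\pi J_i&=-\tfrac12D_i\zeta\;,\\
4\pi S^{ij}&=\Bigl[(1+\xi)W+V+\frac F{\tau^2}+\frac12\nabla_\mu(\zeta n^\mu)-\frac{\ell^2}4(DK)^2\Bigr]\gamma^{ij}\nonumber\\
&\quad-(1+\xi)P^ib^j+\frac{\ell^2}2D^iKD^jK\;.
\end{align}
\end{subequations}
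We have defined $\zeta=-\ell^2N^{-1}D_i(ND^iK)$. As in \cite{Jac10,BM12}, the equation for $\tau$ follows from the Bianchi identity. It is the normal component of $\nabla_\nu T_\tau^{\mu\nu}=0$:
\begin{equation}\label{taueq}
\nabla_\mu(\varepsilon n^\mu)+S^{ij}K_{ij}+\nabla_\mu J^\mu+a_iJ^i=0\;.
\end{equation}

The field $\xi$ brings no new degree of freedom. Indeed, the second variation of $MW+NV+NF/\tau^2$ with respect to $(M,N)$ is the positive definite form
\begin{equation}
MA^{ij}D_i\Bigl(\frac{\delta M}M\Bigr)D_j\Bigl(\frac{\delta M}M\Bigr)+NV''\delta\xi^2+\frac{F''}{\tau^2N^3}\,\delta N^2\;,
\end{equation}
and these terms enter the Hamiltonian with a minus sign. The trace $\Pi$ of the momentum contributes $\min_K\int N\{\frac23\Pi K+\sqrt\gamma\,[\frac23K^2+\ell^2(DK)^2]/16\pi\}$, which is concave in $N$ as a minimum of linear functionals. All other terms are affine in $N$. The Hamiltonian thus has a negative definite Hessian in $(M,N)$ on every configuration, so the equations for these two fields are second-class constraints. The three spatial diffeomorphisms leave two tensor modes and one scalar.

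\subsection{Propagation of the scalar mode}

Consider a short wave of wavevector $k\bm e$ on a weak-field background, with frozen coefficients and with the background curvature and stresses neglected. Write $\delta N=\phi$, $\delta\gamma_{ij}=-2\psi\delta_{ij}$, and trade the longitudinal shift for $\delta K$. The quadratic part of the braces in \eqref{ADM} is
\begin{align}
&6\dot\psi^2+4\dot\psi\,\delta K-\ell^2k^2\delta K^2+2k^2\psi^2-4k^2\phi\psi\nonumber\\
&\qquad+2A_ek^2(\phi+\delta\xi)^2+2V''\delta\xi^2+2F''\phi^2/\tau^2\;.
\end{align}
Eliminating $\delta K$, $\delta\xi$ and $\phi$ leaves $(6+4/\ell^2k^2)\dot\psi^2-2k^2(\alpha^{-1}-1)\psi^2$, whence
\begin{equation}\label{dispersion}
\omega^2=\frac{\ell^2k^4}{2+3\ell^2k^2}\,\frac{1-\alpha}\alpha\;,\qquad
\alpha=\Bigl(\frac1{A_e}+\frac{k^2}{V''}\Bigr)^{-1}+\frac{F''}{\tau^2k^2}\;.
\end{equation}
The kinetic term is positive. By \eqref{bounds}, the first term of $\alpha$ lies in $(0,1)$ for every acceleration and direction, so the pole of \eqref{growth} has disappeared. The second term is exponentially small when $|Q-1|\gg q$. It can make $\omega^2$ negative only in a bounded range of $k$, with a bounded growth rate. This is the gravitational clustering of the dust, to which we return in Sec.~\ref{sec:cosmo}.

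\section{MOND in the non-relativistic regime}

\subsection{Slow-motion equations}

We use the post-Newtonian ansatz of \cite{Flan23}, with potentials $\phi$ in $g_{00}$ and $\psi$ in $g_{ij}$, and $\tau=t_0+t+\sigma/c^2$. We rescale $\xi\to\xi/c^2$ and hold $a_0$, $r_*$, $\lambda$ and $\kappa=c\,\ell_0/\sqrt2$ fixed. Since $t_0\sim c/a_0$ and $\Lambda\sim a_0^2/c^4$, the terms $F/\tau^2$ and $\Lambda$ count as $\mathcal O(4)$. Numerically, the dust density never exceeds $\beta/4\pi Gt_0^2\simeq6\times10^{-26}\,\mathrm{kg\,m^{-3}}$, however deep the potential.

To leading order $n^i=-\partial_i\sigma/c$, $K=-\Delta\sigma/c$ and $a_i=\partial_i\Xi/c^2$, with $\Xi$ given by \eqref{Xi}. Therefore $\zeta=2\kappa^2\Delta^2\sigma/c^3$. In \eqref{field} we find $4\pi\varepsilon=V'/c^2+\mathcal O(4)$, $J_i=\mathcal O(3)$ and $T_\tau^{ij}=\mathcal O(4)$. The $ij$ Einstein equations then give $\psi=\phi$, so that lensing and dynamics are governed by the same potential. The $00$ equation, \eqref{xieq} and \eqref{taueq} become
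\begin{subequations}\label{NR}
\begin{align}
\Delta\phi&=s+u\;,\label{NRa}\\
u&=V'(\xi)=\grad\cdot\bm P(\bm b)\;,\qquad\bm b=\grad(\Xi+\xi)\;,\label{NRb}\\
\dot u&=\grad\cdot(u\grad\sigma)+\kappa^2\Delta^3\sigma\;,\label{NRc}
\end{align}
\end{subequations}
where $s=4\pi G\rho$. The mass term of \eqref{old} is absent.

Holding $\kappa$ fixed is appropriate on scales larger than $\ell_0$. On smaller scales one should hold $\ell_0$ fixed. Then $\sigma$ vanishes at this order, $K$ and $\zeta$ are $\mathcal O(3)$, and \eqref{taueq} reads $\dot u=\frac12c^3\Delta\zeta$, which merely determines $K$. Eqs.~\eqref{NRa}--\eqref{NRb} still hold, now with $\Xi=\phi$:
\begin{equation}\label{ground}
\Delta\bar\phi=s+\bar u\;,\qquad\bar u=V'(\bar\xi)=\grad\cdot\bm P(\bar{\bm b})\;,\qquad\bar{\bm b}=\grad(\bar\phi+\bar\xi)\;.
\end{equation}
This system contains no time derivative, and we call its solution the ground state. We show below that it is unique, that it is close to the solution of \eqref{MOND}, that it is stable, and that the solutions of \eqref{NR} follow it when the source moves.

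The MOND energy of an isolated mass diverges at large distances, so we work in a periodic box of side $2\pi r_b$. Brackets $\langle\cdot\rangle$ denote the average over the box and $\|\cdot\|$ the root mean square. The source $s=4\pi G(\rho-\langle\rho\rangle)$ is assumed bounded. We use repeatedly that $\|X\|\leq r_b\|\grad X\|$ when $\langle X\rangle=0$.

\subsection{The ground state}

The Legendre transforms of $W$ and $V$ are
\begin{equation}
W^*(\bm P)=\sum_{j\geq2}\frac{|\bm P|^j}{j\,a_0^{j-2}}\;,\qquad V^*(u)=\lambda^2u_*^2\Bigl(1-\sqrt{1-u^2/u_*^2}\Bigr)\;.
\end{equation}
Note that $(V^*)''\geq\lambda^2$ and $0\le V^*\leq\lambda^2u^2$. For any vector field with $|\bm P|<a_0$ and $|\grad\cdot\bm P|\leq u_*$, let $u=\grad\cdot\bm P$ and $\Delta\phi=s+u$, and define
\begin{equation}
I_0[\bm P]=\bigl\langle W^*(\bm P)-\tfrac12|\grad\phi|^2\bigr\rangle\;,\qquad I[\bm P]=I_0[\bm P]+\langle V^*(u)\rangle\;.
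\end{equation}
\emph{The system \eqref{ground} has a solution with $\bar\phi$ and $\bar\xi$ Lipschitz, unique up to a constant in $\bar\phi$. With $\delta X=X-\bar X$, every such field $\bm P$ satisfies}
\begin{equation}\label{coercive}
I[\bm P]-I[\bar{\bm P}]\;\geq\;\frac{\langle|\delta\bm P|^3\rangle}{6a_0}+\frac{\lambda^2}2\|\delta u\|^2\;.
\end{equation}

To prove the inequality, expand $I$ around $\bar{\bm P}$. The linear terms are $\langle\bar{\bm b}\cdot\delta\bm P-\grad\bar\phi\cdot\grad\delta\phi+\bar\xi\,\delta u\rangle$, and they cancel after integration by parts. Now consider the remainders. The term $j=2$ of $W^*$ and the potential term give $\frac12\|\delta\bm P\|^2-\frac12\|\grad\delta\phi\|^2$. This is nonnegative because $\grad\delta\phi$ is the orthogonal projection of $\delta\bm P$ on gradients. For $j=3$ we integrate along the segment from $\bar{\bm P}$ to $\bm P$ the inequality
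\[
(|\bm x|\bm x-|\bm y|\bm y)\cdot(\bm x-\bm y)=\tfrac12(|\bm x|+|\bm y|)\bigl[|\bm x-\bm y|^2+(|\bm x|-|\bm y|)^2\bigr]\geq\tfrac12|\bm x-\bm y|^3\;,
\]
which gives the first term of \eqref{coercive}. The terms $j\geq4$ are convex, and $V^*$ gives the second term. Uniqueness follows by applying \eqref{coercive} to two solutions in both orders.

For existence, take a continuous $u$ with $|u|\leq u_*$ and $\langle u\rangle=0$, and let $\phi=\Delta^{-1}(s+u)$. It has a Lipschitz constant $g_1$ independent of $u$. Continue $P(b)$ by its tangent line for $b>g_1$. The functional $\langle W(\grad\varphi)+V(\varphi-\phi)\rangle$ is then strictly convex and coercive on $H^1$, and its minimizer solves $\grad\cdot\bm P(\grad\varphi)=V'(\varphi-\phi)$. If $\phi_1\leq\phi_2$, testing the difference of the two equations with $\max(\varphi_1-\varphi_2,0)$ gives $\varphi_1\leq\varphi_2$. The map $\phi\mapsto\varphi$ also commutes with translations and with the addition of constants. It is therefore non-expansive in the supremum norm, and $|\grad\varphi|\leq g_1$, so the modification of $P$ plays no role. The map $u\mapsto V'(\varphi-\phi)$ is continuous, preserves our convex set of functions $u$, and has a uniformly Lipschitz image. Schauder's theorem provides a fixed point, which solves \eqref{ground} with $\bar\xi=\varphi-\phi$.

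\subsection{Comparison with the modified Poisson equation}

Let $\phi_0$ solve \eqref{MOND} with the source $s$, and put $\bm P_0=\bm P(\grad\phi_0)$, so that $u_0=\grad\cdot\bm P_0$ is $4\pi G$ times the phantom density. Denote by $\bm P_d$ and $u_d$ their averages over balls of radius $d$, and choose $d$ such that $|u_d|\leq u_*$. One may take $d=0$ if $|u_0|\leq u_*$. The value $d=3r_*$ is always allowed, since Gauss's theorem gives $|u_d|\leq3a_0/d$. \emph{Then}
\begin{align}\label{accuracy}
\frac{\|\grad\bar\phi-\grad\phi_0\|^3}{6a_0}&\leq\lambda^2\|u_d\|^2+\langle\grad\phi_0\cdot(\bm P_0-\bm P_d)\rangle\nonumber\\
&\leq\lambda^2\|u_0\|^2+\frac{d^2}{10}\,\|u_0\|\,\|\Delta\phi_0\|\;,
\end{align}
\emph{the second line holding when $u_0$ is square integrable.}

Indeed, the proof of \eqref{coercive} with $V^*$ omitted shows that $I_0[\bar{\bm P}]-I_0[\bm P_0]\geq\langle|\bar{\bm P}-\bm P_0|^3\rangle/6a_0$. By projection and H\"older's inequality, this bounds the left side of \eqref{accuracy}. Next, $I_0[\bar{\bm P}]\leq I[\bar{\bm P}]\leq I[\bm P_d]$. Jensen's inequality gives $\langle W^*(\bm P_d)\rangle\leq\langle W^*(\bm P_0)\rangle$, and the concave term $-\frac12\|\grad\phi\|^2$ lies below its tangent at $\bm P_0$. Together with $V^*\leq\lambda^2u^2$, this proves the first line. For the second, note that $\bm P_0-\bm P_d$ is obtained from $\bm P_0$ by a Fourier multiplier equal to the mean of $1-\cos\bm k\cdot\bm x$ over the ball, which lies between $0$ and $k^2d^2/10$.

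The first line tends to zero for every source when $r_*\to0$ and $\lambda/r_*\to0$. The second shows that MOND holds for sources which vary on scales much larger than $\lambda$ and $d$.

\subsection{Nonlinear stability}

We call a solution of \eqref{NR} regular if $\phi$, $\Xi$, $\xi$ are $C^1$ in time with values in $H^1$, and $\sigma$ is $C^1$ with values in $H^3$. Its kinetic energy is
\begin{equation}
E_\text{k}=\tfrac12\bigl\langle u|\grad\sigma|^2+\kappa^2|\grad\Delta\sigma|^2\bigr\rangle\;.
\end{equation}
From \eqref{NRc} and \eqref{Xi} we get $\dot E_\text{k}=\langle\dot u(\frac12|\grad\sigma|^2-\dot\sigma)\rangle=\langle\dot u(\Xi-\phi)\rangle$. We also have $\dot I=\langle\bm b\cdot\dot{\bm P}+\xi\dot u+\phi(\dot s+\dot u)\rangle=\langle\dot u(\phi-\Xi)+\phi\dot s\rangle$. Hence
\begin{equation}\label{balance}
\frac{\dd}{\dd t}(E_\text{k}+I)=\langle\phi\,\dot s\rangle\;.
\end{equation}

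The density $u$ may be negative, but it is the divergence of a bounded field:
\[
\bigl|\langle u|\grad\sigma|^2\rangle\bigr|=2\bigl|\langle P^i\,\partial_j\sigma\,\partial_i\partial_j\sigma\rangle\bigr|\leq2a_0r_b^3\,\|\grad\Delta\sigma\|^2\;.
\]
Set $\theta=2a_0r_b^3/\kappa^2$, and let $\mathcal E=E_\text{k}+I[\bm P]-I[\bar{\bm P}]$ be the energy above the ground state. With \eqref{coercive} we obtain
\begin{equation}\label{stability}
\mathcal E\;\geq\;(1-\theta)\frac{\kappa^2}2\|\grad\Delta\sigma\|^2+\frac{\langle|\delta\bm P|^3\rangle}{6a_0}+\frac{\lambda^2}2\|\delta u\|^2\;.
\end{equation}
For a stationary source $\mathcal E$ is conserved. Thus, \emph{if $\theta<1$, the ground state of any stationary source is stable against perturbations of the fields of any amplitude}: we have $\|\grad\delta\phi\|^3\leq6a_0\mathcal E(0)$ as long as the solution is regular. This includes the transition regime and regions of negative phantom density. For the values \eqref{values}, $\kappa\simeq4.2\times10^4\,\mathrm{kpc\,km\,s^{-1}}$, and $\theta<1$ for boxes of side up to $390\,$kpc.

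If the matter moves under its own gravity, \eqref{balance} expresses the conservation of the total energy. That energy is the one of the instantaneous theory \eqref{ground} plus $\mathcal E/4\pi G$ per unit volume, so exciting the Khronon can never lower it.

\subsection{Moving and non-stationary systems}

Now let $s$ depend on time, and let bars denote the ground state at each instant. Assume that $\bar{\bm b}$, $\dot{\bar{\bm b}}$, $\bar\xi$, $\dot{\bar\xi}$ and $\ddot{\bar\xi}$ are bounded for $0\leq t\leq t_1$. \emph{If $\theta\leq1/2$, every regular solution of \eqref{NR} satisfies on this interval}
\begin{equation}\label{tracking}
\|\grad\phi-\grad\bar\phi\|^2+\mathcal E(t)\leq C\bigl[\mathcal E(0)+\kappa^{-2}\bigr]\;.
\end{equation}
Here and below, constants depend only on the assumed bounds and on $t_1$, $r_b$, $a_0$, $r_*$, $\lambda$. In particular they are independent of $\kappa$.

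We use the relative energy method \cite{Daf79}. Eq.~\eqref{balance} and its analogue for the ground state give $\dot{\mathcal E}=\langle\dot s\,\delta\phi\rangle=\langle\dot{\bar\phi}\,\delta u-\dot{\bar u}\,\delta\phi\rangle$. Put $Z=\dot\sigma-\frac12|\grad\sigma|^2$, so that $\delta\bm b=\grad(\delta\phi+\delta\xi-Z)$. Integrating by parts,
\begin{equation}\label{Edot}
\dot{\mathcal E}=-\bigl\langle\dot{\bar{\bm b}}\cdot(\delta\bm P-\bar A\,\delta\bm b)+\dot{\bar\xi}\,(\delta u-\bar V''\delta\xi)+\dot{\bar u}Z\bigr\rangle\;.
\end{equation}
We have $|\delta\bm P-\bar A\,\delta\bm b|\leq C\,\delta\bm P\cdot\delta\bm b$ pointwise. For $|\delta\bm b|\leq a_0$, the left side is at most quadratic in $\delta\bm b$ because $A$ is Lipschitz, and the right side is at least quadratic because $A$ is uniformly positive on bounded sets. For $|\delta\bm b|>a_0$, the left side is at most $2|\delta\bm b|$, and the right side is at least linear by the monotonicity of $\bm P$ along the segment. The same argument gives $|\delta u-\bar V''\delta\xi|\leq C\,\delta u\,\delta\xi$. Moreover
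\[
\langle\delta\bm P\cdot\delta\bm b+\delta u\,\delta\xi\rangle=\langle\delta u\,Z\rangle+\|\grad\delta\phi\|^2\;.
\]
Thus \eqref{Edot} implies $\dot{\mathcal E}\leq C_1\|\grad\delta\phi\|^2+\langle wZ\rangle$ for some constant $C_1$, where $w=C_1\delta u-\dot{\bar u}$. This function has zero mean, and it is bounded because $|u|<u_*$. Eq.~\eqref{NRc} gives $\langle\sigma\dot u\rangle=-2E_\text{k}$, and therefore
\begin{equation}
\frac{\dd}{\dd t}\bigl(\mathcal E-\langle w\sigma\rangle\bigr)\leq C_1\|\grad\delta\phi\|^2+2C_1E_\text{k}+\bigl\langle(C_1\dot{\bar u}+\ddot{\bar u})\sigma-\tfrac12w|\grad\sigma|^2\bigr\rangle\;.
\end{equation}
By \eqref{coercive} and \eqref{stability}, $E_\text{k}\leq\mathcal E$, $\|\grad\delta\phi\|^2\leq2r_b^2\mathcal E/\lambda^2$ and $\|\grad\sigma\|\leq2r_b^2\sqrt{\mathcal E}/\kappa$. The right side is thus at most $C(\mathcal E+\kappa^{-2})$, while $|\langle w\sigma\rangle|\leq\frac12\mathcal E+C\kappa^{-2}$. Gronwall's lemma yields \eqref{tracking}.

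A field which starts in the ground state therefore follows it with an error of order $1/\kappa$, and \eqref{accuracy} relates it to the MOND field at each instant. The constant $C$ is far from optimal. As an order-of-magnitude estimate, \eqref{NRc} gives $\dot\sigma/\phi\sim(rv/\kappa)^2$ for a system of size $r$ and velocity $v$. This is $2\times10^{-3}$ for $10\,$kpc and $200\,\mathrm{km\,s^{-1}}$, whereas the same ratio is of order one for Eqs.~\eqref{old}.

\section{Cosmology}\label{sec:cosmo}

\subsection{Background}

In a flat homogeneous universe $b_i$ and $D_iK$ vanish, and \eqref{xieq} gives $\xi=0$. Define $p=F/4\pi\tau^2$, $\varrho=F'/4\pi\tau^2$ and $y=4\pi\tau^2\varrho/\beta$. The Khronon has pressure $p$ and energy density $Q\varrho-p$. The definition of $F$ and Eq.~\eqref{taueq} give
\begin{equation}
\dot\tau=Q=1+q\ln\frac y{1-y}\;,\qquad p=-q\varrho\,\frac{\ln(1-y)}y\;,\qquad\dot\varrho+3H\varrho=-\frac{2p}\tau\;.
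\end{equation}
Together with the Friedmann equation, this system is smooth in $q$ as long as $0<y<1$. At $q=0$ it is the $\Lambda$-CDM model, with dark matter density $\varrho$ and $\tau=t$ counted from the Big Bang. In that model $3H^2\geq8\pi\varrho$, so $\dd\varrho^{-1/2}/\dd t\geq\sqrt{6\pi}$ and $y\leq2/(3\beta)$ at all times. Hence, \emph{for $\beta>2/3$, every flat $\Lambda$-CDM history with $\Lambda\geq0$ is reproduced with an error $O(q)$ on any interval $0<t_i\leq t\leq t_0$.}

\subsection{Linear perturbations}

The terms $W$, $V$, $P^ib^j$ and those quadratic in $D_iK$ are of second order in \eqref{field}. The Khronon therefore has no anisotropic stress and no vorticity at first order. Vector and tensor perturbations obey the equations of GR, and gravitational waves travel at the speed of light.

For scalar modes we use the Newtonian gauge, with potentials $\phi$, $\psi$ and physical wavenumber $k$. We write $\delta\tau=Q\sigma$, so that $n_i=-\partial_i\sigma$ and $a_i=\partial_i\Xi$ with $\Xi=\phi-\dot\sigma$. Let $\sigma_\text{m}$ be the corresponding velocity potential of ordinary matter, and set $h_\text{m}=\rho_\text{m}+p_\text{m}$ and $h=Q\varrho$. A hat denotes a perturbation on the slices of constant $\tau$, namely $\hat X=\delta X-\dot X\sigma$.

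We have $\hat Q=-Q\,\Xi$, hence $\hat p=-h\,\Xi$ and $\hat\varrho=-h(1-y)\,\Xi/q$. Eq.~\eqref{xieq} becomes $\xi/\lambda^2=-k^2(\Xi+\xi)$, so $V'=-k^2\Xi/(1+\lambda^2k^2)$. Define the density contrast $\delta_\tau$ by $h\delta_\tau=Q\hat\varrho+V'/4\pi$. Then $\Xi=-c_s^2\delta_\tau$, where
\begin{equation}\label{sound}
\frac1{c_s^2}=\frac{Q(1-y)}q+\frac{k^2}{4\pi h\,(1+\lambda^2k^2)}\;.
\end{equation}
Next, $\hat\varepsilon=h\delta_\tau-3H\zeta/8\pi$, with $\zeta=\ell^2k^2\hat K$ and $\hat K=(k^2-3\dot H)\sigma-3(\dot\psi+H\phi)$. The momentum constraint is
\begin{equation}\label{mom}
\dot\psi+H\phi=4\pi(h\sigma+h_\text{m}\sigma_\text{m})+\tfrac12\zeta\;.
\end{equation}
Together with $\dot H=-4\pi(h+h_\text{m})$, it determines $\hat K$ algebraically. In \eqref{taueq}, the term $3H\hat p$ cancels against the perturbation of the lapse, and the terms in $\zeta$ add up to $(k^2-3\dot H)\zeta/8\pi$. Finally, $\zeta$ cancels when \eqref{mom} is inserted in the energy constraint. We arrive at
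\begin{subequations}\label{cosmo}
\begin{align}
\dot\sigma&=\phi+c_s^2\delta_\tau\;,\\
(\partial_t+3H)(h\delta_\tau)&=-\frac{1+\eta}{1+\frac32\ell^2k^2}\;h\bigl[k^2\sigma+12\pi h_\text{m}(\sigma-\sigma_\text{m})\bigr]\;,\\
-k^2\psi&=4\pi\bigl(h\delta_\tau+\delta\rho_\text{m}+3Hh_\text{m}\sigma_\text{m}\bigr)\;,
\end{align}
\end{subequations}
where
\begin{equation}
\eta=\frac{\ell^2k^2(k^2-3\dot H)}{8\pi h}\;.
\end{equation}
The system is closed by the matter equations and by the usual relation between $\phi-\psi$ and the anisotropic stress of matter.

\emph{For $q=\ell=0$ these are exactly the equations of cold dark matter}, with $\delta_\tau$ its comoving density contrast. The limit is regular, since no time derivative is multiplied by a small parameter. With the values \eqref{values}, Eq.~\eqref{sound} gives $c_s^2\lesssim10^{-12}$. Inside the horizon, and for a dark matter fraction $0.26$ today,
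\begin{equation}
\eta\simeq\Bigl(\frac{k_0}{1\,\text{Mpc}^{-1}}\Bigr)^4\Bigl(\frac t{t_0}\Bigr)^{2\nu}(1+z)\;,
\end{equation}
where $k_0$ is the comoving wavenumber. For $k_0\leq0.2\,\text{Mpc}^{-1}$, this is below $2\times10^{-3}$ today and below $2\times10^{-9}$ at recombination. The other correction, $\frac32\ell^2k^2$, never exceeds $\eta$.

On smaller scales, where $\eta\gg1$, the foliation is rigid and perturbations can grow much faster than for cold dark matter. This regime requires a nonlinear treatment, which we do not attempt.

\section{Solar System bound}

Let $\phi_\tau$ be the difference between $\phi$ and the Newtonian potential of all the matter, and assume only that $\grad\phi_\tau$ is bounded on $\mathbb R^3$. Eqs.~\eqref{NRa}--\eqref{NRb} give $\Delta\phi_\tau=u=\grad\cdot\bm P$, with $|u|<u_*$ and $|\bm P|<a_0$. We claim that \emph{for any two points at a distance $r\leq r_*$,}
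\begin{equation}\label{solar}
|\grad\phi_\tau(\bm x)-\grad\phi_\tau(\bm x')|\leq a_0\,\frac r{r_*}\Bigl(4+\ln\frac{r_*}r\Bigr)\;,
\end{equation}
\emph{whatever the distribution of matter, its motion, and the external field.}

Let $\mathcal G_l$ be the normalized Gaussian of variance $l^2$ in each direction. Then $\partial_l(\mathcal G_l*\phi_\tau)=l\,\mathcal G_l*u$, and the Hessian of $\mathcal G_l*\phi_\tau$ tends to zero as $l\to\infty$. The left side of \eqref{solar} is thus at most
\[
\int_0^\infty l\,\bigl|\grad\mathcal G_l*u(\bm x)-\grad\mathcal G_l*u(\bm x')\bigr|\,\dd l\;.
\]
Along any unit vector $\bm e$ we have $\int|\partial_e^2\mathcal G_l|=4e^{-1/2}/(\sqrt{2\pi}\,l^2)<1/l^2$. The Cauchy--Schwarz inequality gives $\int|\partial_e\mathcal G_l|\leq1/l$ and $\int|\grad\partial_e^2\mathcal G_l|\leq\sqrt{10}/l^3$. We can estimate the two gradients separately, or use the Hessian, or use the Hessian after substituting $u=\grad\cdot\bm P$. The integrand is accordingly bounded by each of
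\[
2u_*\;,\qquad\frac{u_*r}l\;,\qquad\frac{\sqrt{10}\,a_0r}{l^2}\;.
\]
Splitting the integral at $l=r/2$ and $l=\sqrt{10}\,r_*$ gives $u_*r\,[2+\ln(2\sqrt{10}\,r_*/r)]$, which proves \eqref{solar}.

For $r_*=100\,$pc, the anomalous acceleration of Saturn relative to the Sun is below $1.1\times10^{-15}\,\mathrm{m\,s^{-2}}$. The Cassini data are usually compared with a quadrupole potential $-\frac12Q_2\,x^ix^j(e_ie_j-\frac13\delta_{ij})$, whose field has root mean square $\sqrt2\,|Q_2|r/3$ on a sphere of radius $r$. Projecting on this field at the distance of Saturn, we obtain from \eqref{solar}
\begin{equation}
|Q_2|<1.6\times10^{-27}\,\mathrm s^{-2}\;.
\end{equation}
This worst-case bound is smaller than the uncertainty of the measurements, $(3\pm3)\times10^{-27}\,\mathrm s^{-2}$ in \cite{Hees14} and $(1.6\pm1.8)\times10^{-27}\,\mathrm s^{-2}$ in \cite{Park26}. With the same function $\mu$, Eq.~\eqref{MOND} predicts about $4\times10^{-26}\,\mathrm s^{-2}$ \cite{BN11}. As for the last term of \eqref{action}, its stress tensor vanishes identically when $D_iK=0$. Once $W$, $V$ and $F$ are neglected, any solution of GR with a foliation of constant mean curvature therefore solves the theory.

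The screening can be tested. The Khronon density cannot exceed $u_*/4\pi G\simeq0.7\,M_\odot\,\text{pc}^{-3}$, which matters for the smallest galaxies. For a binary of one solar mass and separation $10^4\,$AU, Eq.~\eqref{solar} limits the anomaly to about one percent of the Newtonian acceleration. Analyses of wide binaries currently disagree \cite{Chae26,Cook26}, and a confirmed MOND signal in these systems would exclude the values \eqref{values}.

\section{Conclusion}

The Khronon theories of \cite{BM12,BS24} are unstable where the phantom density is negative, and their slow-motion limit is ill posed at the transition to Newtonian gravity. The theory \eqref{action} removes both instabilities without adding a propagating mode. It extends the MOND limit to non-stationary systems and satisfies the Cassini bound. It keeps the equality of the two potentials, the speed of gravitational waves, and the large-scale linear cosmology of the standard model. The price is an auxiliary field and several new constants.

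The post-Newtonian expansion is formal, as in the earlier works. The estimates \eqref{stability} and \eqref{tracking} apply to regular solutions of the limiting equations in a finite box. We have not proved an existence theorem for that evolution or for the relativistic one. The main physical question left open is nonlinear structure formation, including the matching of galaxies to the cosmological background, which should constrain $\ell_0$ and $\nu$. Galaxy clusters and compact objects also remain to be studied.

\end{document}
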